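\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ps}{\mathrm{p}}
\newcommand{\qs}{\mathrm{q}}
\newcommand{\wh}{\widehat}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Metrics of Taub-NUT type and the Bochner-Yano identity]{Einstein metrics of Taub-NUT type\\ and the Bochner-Yano identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseevsky, Ganji, Schmalz and Spiro which determines the Lorentzian Einstein metrics of Taub-NUT type over a K\"ahler-Einstein manifold. The whole Ricci tensor is obtained by applying the Bochner-Yano identity to one vector field. This requires one Lie derivative and one exterior derivative, and no Christoffel symbols, components of the Riemann tensor or curvature formulas for submersions and hypersurfaces. The computation holds on the whole space-time, horizons included.
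\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Lorentzian metrics
\[
g=\sigma(t)\,g_o+\vartheta\vee\big(dt+\beta(t)\,\vartheta\big)
\]
on $M=S\times\bR$, where $S$ is a regular Sasaki manifold with contact form $\vartheta$, fibering over a K\"ahler-Einstein manifold $(N,J,g_o)$. For each of them, $\partial/\partial t$ generates a twisting shearfree congruence of null geodesics. Alekseevsky, Ganji, Schmalz and Spiro proved in \cite[Thm.~5.2]{AGSS} that those which are Einstein with a prescribed constant form an explicit two-parameter family. Our aim is a short and self-contained proof of both directions of this theorem, in all even dimensions $n\geq4$.

\smallskip
In dimension four and with vanishing Einstein constant, the family contains the metrics of Taub and of Newman, Tamburino and Unti \cite{Ta,NTU}. Its higher dimensional Riemannian counterparts are due to B\'erard-Bergery \cite{BB}, Bais and Batenburg \cite{BaBa} and Page and Pope \cite{PP}; for Lorentzian versions see \cite{AC}. Independently of \cite{AGSS}, Taghavi-Chabert \cite{TC} obtained these metrics, for $n\geq 6$, within a wider classification that we do not reprove.

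The main work in the proofs known to us is the computation of the Ricci tensor. In \cite{AGSS} all Christoffel symbols in an adapted frame are listed (the details are in \cite{AGSS2}) and six blocks of the Ricci tensor are then expanded. The computation in \cite{TC} goes through the Webster-Tanaka connection, and the recent one of Srinivasan and Ortaggio \cite[App.~B]{SO} is made in a null frame. The Riemannian approach, for which see \cite[\S 9.K]{Be}, uses the arc length normal to the level sets of $t$ and the curvature formulas for submersions. In our setting it applies only where these level sets are non-degenerate, i.e.\ where $\beta\neq0$, so that the zeros of $\beta$ need a further argument.

\smallskip
We start instead from the fact that $\Ric(V,V)$ can be expressed through $\cL_Vg$ and $dV^\flat$, two tensors whose computation involves no connection. We take for $V$ the sum of a horizontal lift and of a constant combination of the two vertical generators. Such a field can have any value at a given point, so one computation yields the entire Ricci tensor. In particular, no separate argument is needed for the vanishing of the mixed components.

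The identity for $\Ric(V,V)$ is classical: it underlies the integral formulas of Bochner and Yano \cite{Bo,Ya} and the Raychaudhuri equation \cite{Ra}. It is also customary to use it for special fields, such as Killing or null geodesic ones. Our contribution is to apply it to the field just described, in place of the curvature computations recalled above. The subsequent reduction to one differential equation follows \cite{AGSS}, and the integrating factor for that equation is already in \cite{PP}.

\smallskip
In \S\ref{sec:ricci} we prove the identity and derive the Ricci tensor from it. In \S\ref{sec:einstein} we state and prove the theorem, and we check it against the classical Taub-NUT metrics.

\medskip
\noindent{\it Notation.} All objects are smooth. We write $V^\flat=g(V,\cdot)$ and denote the inverse map by $\sharp$. For $1$-forms,
$\alpha\vee\gamma=\frac12(\alpha\otimes\gamma+\gamma\otimes\alpha)$, $\alpha^2=\alpha\vee\alpha$ and $\alpha\wedge\gamma=\alpha\otimes\gamma-\gamma\otimes\alpha$. The scalar product induced by $g$ on tensors is $\langle\cdot,\cdot\rangle$, and $|T|^2=\langle T,T\rangle$ may be negative. For a $2$-tensor, symmetric or not, $|T|^2=T_{ij}T^{ij}$. Thus
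\begin{equation}\label{norms}
|\alpha\vee\gamma|^2=\tfrac12\big(|\alpha|^2|\gamma|^2+\langle\alpha,\gamma\rangle^2\big),\qquad
|\alpha\wedge\gamma|^2=2\big(|\alpha|^2|\gamma|^2-\langle\alpha,\gamma\rangle^2\big).
\end{equation}
A prime denotes the derivative with respect to $t$.

\section{The Ricci tensor of a firmly compatible metric}\label{sec:ricci}

\subsection{The Bochner-Yano identity}

\begin{lem}\label{lem}
Any vector field $V$ on a pseudo-Riemannian manifold satisfies
\begin{gather}
\dv V=\tfrac12\tr_g\cL_Vg,\qquad (\nabla_VV)^\flat=V\lrcorner\,\cL_Vg-\tfrac12\,d|V|^2,\label{first}\\
\Ric(V,V)=\dv(\nabla_VV)-V(\dv V)-\tfrac14|\cL_Vg|^2+\tfrac14|dV^\flat|^2.\label{BY}
\end{gather}
\end{lem}

\begin{proof}
The symmetric and skew-symmetric parts of $\nabla_iV_j$ are $\frac12\cL_Vg$ and $\frac12dV^\flat$. This gives \eqref{first} and $\nabla_iV^j\,\nabla_jV^i=\frac14|\cL_Vg|^2-\frac14|dV^\flat|^2$. By the definition of $\Ric$ and the Leibniz rule,
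\[
\Ric(V,V)=V^j(\nabla_i\nabla_j-\nabla_j\nabla_i)V^i=\nabla_i(V^j\nabla_jV^i)-\nabla_iV^j\,\nabla_jV^i-V(\dv V).\qedhere
\]
\end{proof}

\subsection{Firmly compatible metrics}\label{sec:setting}

Let $(N,J,g_o)$ be a K\"ahler manifold of real dimension $2m\geq2$, with K\"ahler form $\omega=g_o(\cdot,J\cdot)$. Let $S\to N$ be a principal $\bR$- or $S^1$-bundle with a connection form $\vartheta$ of curvature $d\vartheta=\omega$. In other words, $S$ is a regular Sasaki manifold over the quantisable K\"ahler manifold $N$. We set $M=S\times\bR$, so that $n=\dim M=2m+2$, and we adopt these conventions:
\begin{itemize}[leftmargin=20pt]
\item[--] functions and covariant tensors on $N$ and $S$ are identified with their pull-backs to $M$;
\item[--] $t$ is the coordinate of $\bR$, $\ps=\partial/\partial t$, and $\qs$ generates the structure group of $S$, with $\vartheta(\qs)=1$ and $dt(\qs)=0$;
\item[--] $\wh X$ is the lift of a vector field $X$ on $N$ to the horizontal distribution $\ker dt\cap\ker\vartheta$;
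\item[--] $\nabla^o$, $\dv_o$ and $\Ric_o$ refer to the metric $g_o$.
\end{itemize}
The {\it firmly compatible} metrics of \cite{AGSS}, in the normalisation used there, are
\begin{equation}\label{metric}
g=\sigma\,g_o+\vartheta\vee(dt+\beta\,\vartheta),\qquad\sigma>0
\end{equation}
(our $\beta$ is their $\widetilde\beta$). As in their theorem, {\it $\sigma$ and $\beta$ are assumed to be functions of $t$ only}. The horizontal distribution is $g$-orthogonal to the vertical one, which is spanned by $\ps$ and $\qs$. From $\ps^\flat=\frac12\vartheta$ and $\qs^\flat=\frac12dt+\beta\vartheta$ we get
\begin{equation}\label{dual}
\vartheta^\sharp=2\ps,\quad dt^\sharp=2\qs-4\beta\ps,\quad
|\vartheta|^2=0,\quad\langle dt,\vartheta\rangle=2,\quad|dt|^2=-4\beta,\quad|\qs^\flat|^2=\beta .
\end{equation}

\subsection{The Ricci tensor}

Write $Df=\sigma^{-m}(\sigma^mf)'=f'+m\sigma'f/\sigma$.

\begin{prop}\label{prop}
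The Ricci tensor of \eqref{metric} is
\begin{equation}\label{ricci}
\Ric=\Ric_o+h\,g_o+v\,\vartheta\vee(dt+\beta\,\vartheta)+\frac{mF}{2\sigma^2}\,dt^2,
\end{equation}
where
\[
h=2D(\beta\sigma')-\frac{2\beta}{\sigma}\Big(\sigma'^2+\frac14\Big),\qquad
v=2D(\beta')+\frac{m\beta}{2\sigma^2},\qquad
F=\sigma'^2+\frac14-2\sigma\sigma''.
\]
\end{prop}

\begin{proof}
For a local vector field $X$ on $N$ and constants $a,b$, let $V=\wh X+a\ps+b\qs$ and
\[
\xi=g_o(X,\cdot),\quad\eta=X\lrcorner\,\omega=-g_o(JX,\cdot),\quad
u=g_o(X,X),\quad w=ab+b^2\beta,\quad\mu=\tfrac a2+b\beta .
\]
Then $V^\flat=\sigma\xi+\frac b2dt+\mu\vartheta$ and $|V|^2=\sigma u+w$. Cartan's formula gives $\cL_V\vartheta=\eta$ and $\cL_Vdt=0$. Hence
\begin{equation}\label{LD}
\begin{aligned}
\cL_Vg&=\sigma\,\cL_Xg_o&&+\ a\sigma'g_o&&+\ 2\,\eta\vee\qs^\flat&&+\ a\beta'\vartheta^2,\\
dV^\flat&=\sigma\,d\xi&&+\ \mu\,\omega&&+\ \sigma'dt\wedge\xi&&+\ b\beta'dt\wedge\vartheta .
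\end{aligned}
\end{equation}
Insert the first line into \eqref{first}, for $g$ and for $g_o$. Since $\eta(V)=0$ and $\qs^\flat(V)=\mu$, we get
\begin{align}
\dv V&=\dv_oX+ma\,\sigma'/\sigma,\label{div}\\
(\nabla_VV)^\flat&=\sigma g_o(\nabla^o_XX,\cdot)+a\sigma'\xi+\mu\eta+ab\beta'\vartheta-\tfrac12(\sigma'u+b^2\beta')\,dt .\notag
\end{align}
By \eqref{dual}, the last equality means that
\begin{equation}\label{acc}
\nabla_VV=\wh{\nabla^o_XX}+\frac{a\sigma'}{\sigma}\wh X-\frac{\mu}{\sigma}\wh{JX}
+2(\beta\sigma'u+\beta'w)\,\ps-(\sigma'u+b^2\beta')\,\qs .
\end{equation}
As $X,a,b$ are arbitrary, \eqref{div} also shows that $\dv\wh Y=\dv_oY$ for every $Y$, and that $\dv(f\ps)=Df$ and $\dv(f\qs)=0$ for every function $f$ on $N\times\bR$.

Now fix $y\in M$ over $x\in N$, and take $X$ with $\nabla^oX=0$ at $x$, e.g.\ with constant components in normal coordinates. The vector $V_y\in T_yM$ is still arbitrary. At $x$ we have
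\[
\cL_Xg_o=0,\qquad d\xi=0,\qquad\dv_oX=\dv_o(JX)=0,
\]
so the second and third terms of \eqref{acc} have zero divergence at $y$. In each line of \eqref{LD} the first term vanishes at $y$. The other three terms are horizontal, mixed and vertical, hence mutually orthogonal. Their squares are given by \eqref{norms}, \eqref{dual} and
\[
|g_o|^2=|\omega|^2=2m/\sigma^2,\qquad|\xi|^2=|\eta|^2=u/\sigma .
\]
Since $w'=b^2\beta'$, the four terms of \eqref{BY} at $y$ are therefore
\begin{align*}
\dv(\nabla_VV)&=\dv_o(\nabla^o_XX)+2uD(\beta\sigma')+2wD(\beta')+2b^2\beta'^2,\\
-V(\dv V)&=-X(\dv_oX)-ma^2(\sigma'/\sigma)',\\
-\tfrac14|\cL_Vg|^2&=-\frac{ma^2\sigma'^2}{2\sigma^2}-\frac{\beta u}{2\sigma},\\
\tfrac14|dV^\flat|^2&=\frac{m\mu^2}{2\sigma^2}-\frac{2\beta\sigma'^2u}{\sigma}-2b^2\beta'^2 .
\end{align*}
By \eqref{BY} for $g_o$, the two terms containing $\dv_o$ add up to $\Ric_o(X,X)$. Summing, and using $\mu^2=\beta w+\frac14a^2$, we obtain
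\[
\Ric(V,V)=\Ric_o(X,X)+hu+vw+\frac{mF}{2\sigma^2}\,a^2 .
\]
This is \eqref{ricci} evaluated on $(V_y,V_y)$, and \eqref{ricci} follows by polarisation.
\end{proof}

\section{Einstein metrics of Taub-NUT type}\label{sec:einstein}

\subsection{Solution of the Einstein equations}

\begin{theo}[{\cite[Thm.~5.2]{AGSS}}]\label{main}
Let $M=S\times\bR$ be as in \S\ref{sec:setting}, with $\Ric_o=\Lambda_og_o$ for a constant $\Lambda_o$, and let $\Lambda\in\bR$. For $B\in\bR$ and $C>0$ set
\begin{equation}\label{sigma}
\sigma(t)=\frac{t^2}{16C}+C
\end{equation}
and, for $t>0$ and with $m=\frac n2-1$,
\begin{equation}\label{beta}
\beta(t)=\frac{t}{(t^2+16C^2)^m}\left(B-\int_1^t\frac{(s^2+16C^2)^m\big(16C\Lambda_o-\Lambda(s^2+16C^2)\big)}{4s^2}\,ds\right).
\end{equation}
\begin{itemize}[leftmargin=22pt]
\item[(i)] The function \eqref{beta} is the restriction of a unique rational function $\beta$, and this has no real poles. The metric \eqref{metric} determined by $\sigma$ and $\beta$ satisfies $\Ric=\Lambda g$ on all of $M$.
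\item[(ii)] Conversely, suppose that a metric \eqref{metric}, with $\sigma$ and $\beta$ depending only on $t$, satisfies $\Ric=\Lambda g$. Then, after a translation of $t$, the functions $\sigma$ and $\beta$ are those of {\rm(i)} for some $B\in\bR$ and $C>0$.
\end{itemize}
\end{theo}

The translation in (ii) is needed, because it preserves both the form \eqref{metric} and the Einstein condition. In \cite{AGSS} it is made in the course of the proof.

\begin{proof}
By Proposition \ref{prop}, the equation $\Ric=\Lambda g$ is equivalent to
\begin{equation}\label{system}
F=0,\qquad h=\Lambda\sigma-\Lambda_o,\qquad v=\Lambda .
\end{equation}
Since $F'=-2\sigma\sigma'''$, the first equation forces $\sigma=c_2t^2+c_1t+c_0$, and it then reads $c_1^2-4c_0c_2=-\frac14$. So its positive solutions are exactly the translates of the functions \eqref{sigma}.

Assume \eqref{sigma} from now on. Then $\sigma'^2+\frac14=2\sigma\sigma''$, so that
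\begin{equation}\label{h}
h=2\sigma'\beta'-2\sigma''\beta+2m\beta\,\frac{\sigma'^2}{\sigma}
\qquad\text{and}\qquad
\Big(\frac{\sigma'^2}{\sigma}\Big)'=\frac{\sigma'}{4\sigma^2}.
\end{equation}
As $\sigma''$ is constant, differentiation gives $h'=\sigma'v$. Since $\sigma'$ vanishes only at $t=0$, the second equation of \eqref{system} implies the third, by continuity.

Put $Q=(t^2+16C^2)^m\beta$. By \eqref{h} we have $4C(t^2+16C^2)^mh=tQ'-Q$, and the second equation of \eqref{system} becomes
\begin{equation}\label{euler}
tQ'-Q=P,\qquad P(t):=\tfrac14(t^2+16C^2)^m\big(\Lambda(t^2+16C^2)-16C\Lambda_o\big).
\end{equation}
The polynomial $P=\sum_jP_jt^{2j}$ is even. Hence the polynomials
\begin{equation}\label{Q}
Q=ct+\sum_{j=0}^{m+1}\frac{P_j}{2j-1}\,t^{2j},\qquad c\in\bR,
\end{equation}
solve \eqref{euler}. There are no other solutions on $\bR$: a solution of $tQ'=Q$ is a multiple of $t$ on each half-line, and the two slopes agree by differentiability at $0$. Thus the admissible functions $\beta$ are precisely the quotients of the polynomials \eqref{Q} by $(t^2+16C^2)^m$. They are rational and have no real poles. Finally, for $t>0$ equation \eqref{euler} reads $(Q/t)'=P/t^2$. Integration from $1$ to $t$ gives \eqref{beta} with $B=Q(1)$, and $c\mapsto Q(1)$ is a bijection of $\bR$. This proves both (i) and (ii).
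\end{proof}

\begin{rem}
The hypothesis that $N$ is Einstein is necessary, as noted in \cite{AGSS}. Indeed, if $\Ric=\Lambda g$, then \eqref{ricci} gives $\Ric_o=(\Lambda\sigma-h)g_o$. The factor $\Lambda\sigma-h$ depends only on $t$, while $\Ric_o$ and $g_o$ do not depend on $t$. So this factor is constant.
\end{rem}

\begin{rem}
The condition $\nabla^oJ=0$ was used only to get $\dv_o(JX)=0$ at $x$. This also follows from $d\omega=0$, because $\cL_{JX}\omega=d\xi$ vanishes at $x$ and $\omega^m$ is a constant multiple of the volume form. So the same proof covers an almost K\"ahler-Einstein base, a case found by Taghavi-Chabert \cite{TC}.
\end{rem}

\subsection{The $4$-dimensional Taub-NUT metrics}

Let $N$ be the unit sphere, so that $m=\Lambda_o=1$, and let $\Lambda=0$. Then \eqref{Q} is $Q=ct-4C(t^2-16C^2)$. With $C=\ell^2$, $t=4\ell r$, $c=32\ell^3\mathsf m$ and $\kappa=2\ell\vartheta$, the metric of Theorem \ref{main} is
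\[
g=(r^2+\ell^2)\,g_o+2\,dr\vee\kappa-\frac{r^2-2\mathsf mr-\ell^2}{r^2+\ell^2}\,\kappa^2 .
\]
This is the Taub-NUT metric of mass $\mathsf m$ and NUT parameter $\ell$, in coordinates that are regular across its two horizons.

\end{document}
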